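\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\cn}{\mathbf c}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dloc}{\mathrm d_{\mathrm{loc}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\boxed@}[1]{#1}
\newcommand{\hyp}[1]{\begin{center}\fbox{\begin{minipage}{.94\linewidth}#1\end{minipage}}\end{center}}
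\newcommand{\step}[1]{\medbreak\noindent\emph{#1}}

\begin{document}

\begin{center}
{\Large\textsc{What can be recovered from an immersed manifold}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
We determine which topological invariants of a closed $d$-manifold can be inferred from a sample of one of its immersions in $\R^n$, $n\ge 2d$, when no transversality is assumed. They are exactly the functions of the Euler characteristic and the Stiefel--Whitney numbers.
In one direction, we recover these numbers exactly from noisy data, in every codimension. The admissible noise depends only on the curvature and on the local number of sheets. It does not depend on the reach, on the angles between sheets, or on $n$.
In the other direction, we show that any two cobordant manifolds with the same Euler characteristic can be smoothly immersed onto the same subset of $\R^n$, injectively almost everywhere.
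We also locate the threshold at which the rest of the topology is lost. The image determines the manifold if the self-tangencies have zero $(d-1)$-dimensional measure, and finite measure is not enough.

\tableofcontents

\section{Introduction}

Topological inference asks what a finite set of points reveals about the space it was drawn from. For an embedded submanifold of positive reach, a dense enough sample determines the homotopy type \cite{NSW} and even a triangulation \cite{BG}. Tinarrage \cite{T} raised the question for immersed manifolds. There is now a closed manifold $M$ and an immersion $u\colon M\to\R^n$. One observes points near $u(M)$, and one wants the topology of $M$ rather than that of its image. He recovers the homotopy type by lifting each point together with its tangent space. His main hypothesis is that two sheets through the same point never have the same tangent space, and his guarantees depend on the reach of the lifted manifold.

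Some hypothesis is needed, since two circles that touch to high order can be reconnected into a single one. Aamari and Berenfeld \cite{AB} estimate the image and its tangent spaces at the minimax rate under curvature and volume bounds alone, but they count homology among the quantities that cannot be estimated in that model. This leaves a basic question: \emph{which part of the topology of $M$ can be recovered without any transversality?} We answer it here.

\paragraph{Previous work.}
The number of components of $M$ is the subject of multi-manifold clustering \cite{ALZ,GHL,CLN,CL}, where the components are usually assumed to cross at a positive angle. The estimation of characteristic classes, proposed at the end of \cite{T}, has since been developed in \cite{T2,SP,Gang,PI,Le}. These works start from an embedded manifold, or from a vector bundle given on a sampled space. They therefore concern situations where the base space itself can be reconstructed. In our setting it cannot.

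On the topological side, the Euler characteristic and the Stiefel--Whitney numbers classify unoriented manifolds up to Reinhart's vector field cobordism \cite{Reinhart}. They also classify them up to the controlled cutting and pasting (SKK) of Karras, Kreck, Neumann and Ossa \cite{KKNO}; see \cite{HSV} for a recent account. That characteristic numbers can be read from the Gauss map is classical \cite{MS}. To our knowledge, neither their stable recovery from an arbitrary immersion nor the converse below was known.

\paragraph{Our contributions.}
Call an immersion \emph{almost injective} if almost every point of its image has a single preimage. We prove the following classification (Theorem \ref{th:classification}).

\hyp{Let $n\ge 2d$. Two closed $d$-manifolds admit almost injective smooth immersions in $\R^n$ with the same image if and only if they have the same Euler characteristic and the same Stiefel--Whitney numbers.}

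\noindent
For instance, $S^3$ shares an image in $\R^6$ with every closed $3$-manifold, and $S^2\times S^2$ shares an image in $\R^8$ with $\mathbb{CP}^2\#\mathbb{CP}^2$. On the other hand, $S^4$ shares an image with neither of the last two. It follows that an invariant can be learned from samples if and only if it is a function of these numbers (Corollary \ref{cor:learnable}). In particular, the mod $2$ homology of a connected surface can always be recovered, whereas for $d\ge3$ no Betti number $b_k$ with $0<k<d$ can.

The positive half is quantitative and holds in every codimension. Suppose that the curvature is at most $1$ and that each ball of radius $2$ contains a volume at most $Q$. Theorem \ref{th:recovery} recovers the numbers exactly from any measure within distance $Q^{-C}$ of the image of the volume measure, where $C$ depends on $d$ only. If $M$ has known volume $V$, then $Q^{C}\,V\log V$ noisy uniform samples suffice (Corollary \ref{cor:sample}), and the order $V\log V$ is optimal. This is a sampling theorem of the type of \cite{NSW} in which no reach appears. For almost injective immersions, consistent estimation requires neither the volume nor the sampling density (Theorem \ref{th:consistency}).

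Finally, we find the condition that should replace the hypothesis of \cite{T}. If the set of self-tangencies has zero $\HH^{d-1}$-measure, then the image determines the immersion, and the diffeomorphism type of $M$ can be estimated consistently (Proposition \ref{prop:rigidity} and Theorem \ref{th:consistency}). This is sharp, because in our examples this set has finite $\HH^{d-1}$-measure.

Let us describe the two main proofs. When sheets are nearly tangent, one cannot tell which continues into which, but one can still count them. We show that the local sheets are determined as an unordered family, up to a small error. We then build from the data a complex of dimension $d$ onto which $M$ maps. The image of the fundamental class of $M$ in this complex is given by local degrees, so it depends only on the unordered families. For the converse, we work in a scissors congruence group of immersions. Modulo changes made inside discs, the class of an immersion depends only on the characteristic numbers of its source. Any finite number of such changes can then be stored inside a single disc.

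\paragraph{Outline.}
Sect.~\ref{sec:prelim} sets up the model. Sect.~\ref{sec:sheets} estimates the local sheets, and Sect.~\ref{sec:numbers} deduces the characteristic numbers. Sect.~\ref{sec:same} constructs immersions with the same image. Sect.~\ref{sec:image} treats inference from the image alone.

\paragraph{Notations and constants.}
We fix $n>d\ge1$. Manifolds are smooth, and need not be connected or orientable. \emph{Closed} means compact, nonempty and without boundary. A \emph{plane} is an affine $d$-plane $P\subset\R^n$. We write $\pi_P$ for the nearest point map onto $P$, and $\Pi_P$ for the orthogonal projection onto its direction. Matrices carry the operator norm; recall that $\|\Pi_P-\Pi_{P'}\|=\|(I-\Pi_{P'})\Pi_P\|$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry of immersions}

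Let $u\colon M\to\R^n$ be an immersion of a closed $d$-manifold. We give $M$ the induced metric, with distance $d_M$ and volume $\vol$. For $x\in M$, let $T_x=d_xu(T_xM)$, let $\Pi_x$ be the projection onto $T_x$, and let $\check u(x)=(u(x),\Pi_x)$ be the lift used in \cite{T}. We put
\[
\mu_u=u_*\vol .
\]
By the area formula, $\mu_u$ has density $y\mapsto\#u^{-1}(y)$ with respect to the Hausdorff measure $\HH^d$. We say that $u$ has \emph{curvature at most $\rho$} if it is $C^2$ and its second fundamental form has norm at most $\rho$. Then $x\mapsto\Pi_x$ is $\rho$-Lipschitz. The following graph representation is standard \cite{Langer,Breuning}.

\begin{lemma}\label{lem:graph}
Suppose that $u$ has curvature at most $\rho$, and let $x\in M$. There is an open embedding $g_x$ of the ball $\{v\in T_x: |v|<1/(4\rho)\}$ into $M$ such that $u(g_x(v))=u(x)+v+f_x(v)$, where $f_x(v)\perp T_x$, and
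\[
d_M(x,g_x(v))\le2|v|,\qquad \|Df_x(v)\|\le2\rho|v|,\qquad |f_x(v)|\le\rho|v|^2 .
\]
Its image contains the open geodesic ball of center $x$ and radius $1/(4\rho)$. Geodesic balls of radius $s\le1/(4\rho)$ have volume at least $cs^d$.
\end{lemma}

\begin{proof}
On the geodesic ball of radius $1/(2\rho)$ we have $\|\Pi_y-\Pi_x\|\le1/2$. Hence $F=\Pi_x(u-u(x))$ is a local diffeomorphism there, with $\|(dF)^{-1}\|\le2/\sqrt3$. The segments $[0,v]$ therefore lift through $F$ to paths of length at most $2|v|/\sqrt3$, and this defines $g_x$. We get $\|Df_x(v)\|\le(2/\sqrt3)^2\rho|v|$, and the bound on $f_x$ follows by integration. A path from $x$ of length less than $1/(4\rho)$ stays in the image of $g_x$, by uniqueness of lifts. Last, the geodesic ball of radius $s$ contains $g_x(\{|v|<s/2\})$.
\end{proof}

We shall also use Whitney's immersion theorem, in its relative form (see \cite[Chapters 2 and 3]{Hirsch}).

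\begin{lemma}\label{lem:whitney}
Let $n\ge2d$. Let $M$ be a compact $d$-manifold, possibly with boundary, and $F\subset M$ a closed set. Any smooth immersion of a neighborhood of $F$ in $\R^n$ agrees near $F$ with a smooth immersion of $M$.
\end{lemma}

\subsection{Characteristic numbers}

We denote by $\cn(M)$ the list formed by the Euler characteristic $\chi(M)$ and all the Stiefel--Whitney numbers of $M$. It is additive under disjoint unions. By Thom's theorem \cite{Thom}, two closed manifolds have the same Stiefel--Whitney numbers if and only if they are cobordant.

A real vector bundle $E$ of rank $d$ has an orientation system $\mathcal O_E$, locally isomorphic to $\Z$, and an Euler class $e(E)$ in degree $d$ with coefficients in $\mathcal O_E$. A closed manifold has a fundamental class $[M]\in H_d(M;\mathcal O_{TM})$, and $\chi(M)=\langle e(TM),[M]\rangle$ \cite{Steenrod}.

\begin{definition}\label{def:represent}
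Let $K$ be a finite simplicial complex, $E$ a vector bundle of rank $d$ on $K$, and $z\in H_d(K;\mathcal O_E)$. The triple $(K,E,z)$ \emph{represents} $M$ if there are a map $\varphi\colon M\to K$ and an isomorphism $\varphi^*E\cong TM$ for which $\varphi_*[M]=z$.
\end{definition}

Such a triple determines $\cn(M)$. Indeed, by naturality, $\chi(M)=\langle e(E),z\rangle$, and the Stiefel--Whitney numbers of $M$ are the values of the monomials $w_{i_1}(E)\cdots w_{i_k}(E)$ on $z$ modulo $2$.

\subsection{Model and hypotheses}

We use three hypotheses. The first has a parameter $Q\ge2$. Every $C^2$ immersion of a closed manifold satisfies it for some $Q$, after a dilation.

\hyp{\textbf{Hypothesis A.} The curvature of $u$ is at most $1$, and $\mu_u(B(y,2))\le Q$ for all $y\in\R^n$.}

\noindent
The observation is a finite measure $\nu$ on $\R^n$. Its error is measured by
\[
\dloc(\mu,\nu)=\sup\Big\{\Big|\int\phi\dd\mu-\int\phi\dd\nu\Big| : \phi \text{ is $1$-Lipschitz and vanishes outside a unit ball}\Big\}.
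\]
These test functions are bounded by $1$. If $V=\vol(M)$ and $\nu$ is a probability measure, then $\dloc(\mu_u,V\nu)\le V\,\mathrm W_1(\mu_u/V,\nu)$. Wasserstein noise, as considered in \cite{T}, is thus covered.

Some information on multiplicities is unavoidable, since $M$ and $M\sqcup M$ can be immersed with the same image and the same normalized measure. This is why $\mu_u$ is not normalized. In Sect.~\ref{sec:image}, we replace the knowledge of the mass by the following assumption, which is equivalent to $\mu_u=\HH^d|_{u(M)}$.

\hyp{\textbf{Hypothesis B.} The immersion is almost injective: $\HH^d$-almost every point of $u(M)$ has a single preimage.}

\noindent
The last hypothesis concerns the set of \emph{self-tangencies}
\[
S_u=\{x\in M : \check u(x)=\check u(x')\text{ for some }x'\ne x\},
\]
which is compact because $u$ is locally injective. Hypothesis 1 of \cite{T} states that $S_u$ is empty.

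\hyp{\textbf{Hypothesis C.} We have $\HH^{d-1}(S_u)=0$.}

\section{Estimation of the sheets}\label{sec:sheets}

In this section and in Subsects.~\ref{sub:complex} and \ref{sub:cycle}, we assume Hypothesis A and use the parameters
\begin{equation}\label{eq:param}
q=\lceil C_0Q\rceil,\quad \delta=c_1q^{-(d+4)},\quad r=c_2q^{-(d^2+8d+8)},\quad \beta=C_1qr,\quad \theta=C_2q^3\beta^{\frac1{d+1}} .
\end{equation}
The constants $C_0,C_1,C_2\ge1$ are fixed in Lemmas \ref{lem:sheets} and \ref{lem:matching}, the constant $c_1\le1/8$ is fixed in Lemma \ref{lem:weights}, and $c_2$ is chosen last. They all depend only on $d$, and unnumbered constants never depend on $c_1$ or $c_2$. Since $\theta=Cc_2^{1/(d+1)}q^{-(d+4)}$, taking $c_2$ small ensures that $r\le\theta$, and makes $\theta/\delta$ and $q\theta^2$ as small as we need. We suppose that
\begin{equation}\label{eq:noise}
\dloc(\mu_u,\nu)\le\varepsilon_Q,\qquad\text{where}\quad\varepsilon_Q=r^{d+2}\ \ge\ c\,Q^{-(d+2)(d^2+8d+8)} ,
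\end{equation}
the last constant $c$ being determined once $c_2$ is fixed.

It is convenient to dilate $\R^n$ by $1/r$, to multiply masses by $r^{-d}$, and to keep the same notation. The curvature is now at most $r$, and balls of radius $2/r$ have $\mu_u$-mass at most $Qr^{-d}$. A \emph{test function at $p$} will be a $1$-Lipschitz function that vanishes outside $B(p,30)$. For such a function, \eqref{eq:noise} becomes
\begin{equation}\label{eq:scaled}
\Big|\int\phi\dd\mu_u-\int\phi\dd\nu\Big|\le r .
\end{equation}

\subsection{Flat models}

\begin{definition}
A \emph{model} at $p\in\R^n$ is a family $\PP$ of at most $q$ planes, possibly empty and with repetitions, such that every test function $\phi$ at $p$ satisfies
\[
\Big|\int\phi\dd\nu-\sum_{P\in\PP}\int_P\phi\dd\HH^d\Big|\le\beta .
\]
\end{definition}

This notion depends only on the data. Models exist because $M$ is locally a bounded union of almost flat sheets, a fact also used in \cite{AB}.

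\begin{lemma}\label{lem:sheets}
For every $p\in\R^n$, there are a model $(P_i)$ at $p$ and embeddings $s_i\colon P_i\cap\overline B(p,40)\to M$ with the following properties. Their images are disjoint and cover $u^{-1}(B(p,30))$. Moreover $\pi_{P_i}\circ u\circ s_i=\mathrm{id}$, and
\[
|u(s_i(y))-y|+\|\Pi_{s_i(y)}-\Pi_{P_i}\|\le Cr .
\]
\end{lemma}

\begin{proof}
Let $(x_i)$ be a maximal family of points of $u^{-1}(B(p,30))$ at mutual geodesic distance at least $1/(8r)$. The geodesic balls of radius $1/(16r)$ around them are disjoint, have volume at least $cr^{-d}$, and are mapped into $B(p,2/r)$. Hence there are at most $C_0Q$ of them.

Put $P_i=u(x_i)+T_{x_i}$ and $s_i(y)=g_{x_i}(y-u(x_i))$. The estimate follows from Lemma \ref{lem:graph}. The image of $s_i$ lies within geodesic distance $140$ of $x_i$, so these images are disjoint. If $u(x)\in B(p,30)$, then $d_M(x,x_i)<1/(8r)$ for some $i$. Thus $x=g_{x_i}(v)$ with $|v|\le|u(x)-u(x_i)|\le60$. The point $u(x_i)+v$ is within $Cr$ of $u(x)$, so $x$ is in the image of $s_i$.

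The Jacobian of $s_i$ is within $Cr$ of $1$. For a test function $\phi$ at $p$, the integral of $\phi\circ u$ on the image of $s_i$ thus differs from $\int_{P_i}\phi$ by at most $Cr$. Summing over $i$ and using \eqref{eq:scaled}, we see that $(P_i)$ is a model when $C_1$ is large enough.
\end{proof}

We call $(P_i)$ the \emph{true model} at $p$.

\subsection{Matching of models}

We now show that the model is unique up to a small error, although nothing prevents its planes from being arbitrarily close to each other. For planes $P$ and $P'$, put
\[
\Delta(P,P')=|\pi_P(p)-\pi_{P'}(p)|+\|\Pi_P-\Pi_{P'}\| .
\]
This is a metric, and $|\pi_P(y)-\pi_{P'}(y)|\le(1+|y-p|)\Delta(P,P')$ for all $y$.

\begin{lemma}\label{lem:matching}
Let $\PP$ and $\PP'$ be two models at $p$. There is a bijection between a subfamily of $\PP$ and a subfamily of $\PP'$ such that paired planes satisfy $\Delta\le\theta$, and every plane of $\PP$ or $\PP'$ that meets $B(p,20)$ is paired.
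\end{lemma}

\begin{proof}
We may suppose that $p=0$. Join two members of $\PP\sqcup\PP'$ when $\Delta\le\eta=\theta/(2q)$. The connected components of this graph have diameter at most $\theta$. Let $\mathcal C$ be a component that contains a plane meeting $B(0,20)$, and let $T$ be the direction of this plane. It suffices to show that $\mathcal C$ has as many members in $\PP$ as in $\PP'$.

Every $P\in\mathcal C$ is a graph over $T$. Let $a_P\colon T\to P$ be the inverse of $\Pi_T|_P$. Its singular values lie in $[1,(1-\theta^2)^{-1/2}]$, so its Jacobian $J_P$ lies in $[1,1+C\theta^2]$. On the closed unit ball $B$ of $T$, we have $|a_P|\le23$.

\step{Step 1: The planes outside $\mathcal C$ move away from those of $\mathcal C$.}
Let $P\in\mathcal C$ and $P'\notin\mathcal C$. Consider the affine map $\Lambda(t)=a_P(t)-\pi_{P'}(a_P(t))$, and put $H=\max_B|\Lambda|$. The linear part $(I-\Pi_{P'})Da_P$ of $\Lambda$ has norm at most $H$. Since $Da_P$ does not decrease lengths, we get $\|\Pi_P-\Pi_{P'}\|\le H$. With $y=a_P(0)$ and $y'=\pi_{P'}(y)$, we also have
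\[
|\pi_P(0)-\pi_{P'}(0)|=|(I-\Pi_P)y-(I-\Pi_{P'})y'|\le|y-y'|+H|y|\le24H .
\]
Therefore $H\ge\Delta(P,P')/25\ge\eta/25$.

\step{Step 2: They do so above a common point.}
Choose a unit vector $e$ such that $\ell=\langle\Lambda,e\rangle$ attains the value $H$ on $B$, and let $\lambda<1/2$. If $|\nabla\ell|\le H/4$, then $\ell\ge H/2$ on $B$. Otherwise $\{|\ell|\le\lambda H\}$ is a slab of width at most $8\lambda$. In both cases, $\{|\Lambda|\le\lambda H\}$ fills at most a fraction $C\lambda$ of $B$. There are at most $4q^2$ pairs $(P,P')$. Taking $\lambda=c/q^2$, we find $t_0\in B$ such that
\[
\dist(a_P(t_0),P')\ge4\tau\quad\text{for all }P\in\mathcal C,\ P'\notin\mathcal C,\qquad\text{where }\tau=c\,\theta/q^3 .
\]

\step{Step 3: Counting.}
Let $F=\{a_P(t_0):P\in\mathcal C\}$, and consider the test function
\[
\phi(y)=\min\big\{(\tau-|\Pi_Ty-t_0|)_+,\ (4\tau-\dist(y,F))_+\big\}.
\]
It vanishes on the planes outside $\mathcal C$. If $P\in\mathcal C$ and $|t-t_0|\le\tau$, then $\dist(a_P(t),F)\le2\tau$. Hence $\phi(a_P(t))=(\tau-|t-t_0|)_+$ for all $t\in T$, and $\int_P\phi=\kappa\,\tau^{d+1}J_P$, where $\kappa>0$ depends only on $d$. As both families are models,
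\[
\Big|\sum_{P\in\mathcal C\cap\PP}J_P-\sum_{P\in\mathcal C\cap\PP'}J_P\Big|\le\frac{2\beta}{\kappa\,\tau^{d+1}}\le\frac{C}{C_2^{d+1}} .
\]
We fix $C_2$ so that this is at most $1/4$. Replacing each $J_P$ by $1$ changes the left-hand side by at most $Cq\theta^2\le1/4$. The two cardinalities are integers, so they are equal.
\end{proof}

\section{Inference of the characteristic numbers}\label{sec:numbers}

\subsection{A complex of dimension \texorpdfstring{$d$}{d}}\label{sub:complex}

We work in the lift space $\R^n\times\mathrm{Sym}_n$, where $\mathrm{Sym}_n$ denotes the symmetric matrices, with the norm $|(y,A)|=|y|+20\|A\|$. Choose any model $\PP_p$ at each $p\in\R^n$, and put
\[
Y=\big\{(y,\Pi_P) : p\in\R^n,\ P\in\PP_p,\ y\in P\cap\overline B(p,1)\big\}.
\]
Let $U$ be the open $\delta$-neighborhood of $Y$ in the lift space.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item The Hausdorff distance between $Y$ and $\check u(M)$ is at most $\delta/4$.
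\item For $a\in Y$ and $t\in[\delta,1]$, the set $U\cap B(a,11)$ is covered by $Cqt^{-d}$ balls of radius $3t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Point 1.} Apply Lemma \ref{lem:matching} to $\PP_p$ and to the true model at $p$. If $P\in\PP_p$ and $y\in P\cap\overline B(p,1)$, then $P$ is paired with some $P_i$, and $(y,\Pi_P)$ is within $C\theta$ of $\check u(s_i(\pi_{P_i}(y)))$. Conversely, let $x\in M$ and $p=u(x)$, and write $x=s_i(y)$. The plane $P_i$ is paired with some $P\in\PP_p$. The point $(\pi_P(y),\Pi_P)$ then belongs to $Y$ and is within $C\theta$ of $\check u(x)$. Finally, $C\theta\le\delta/4$.

\step{Point 2.} Write $a=(p,\Pi)$. A point of $U\cap B(a,11)$ is within $5\delta/4$ of some $\check u(x)$, with $u(x)\in B(p,13)$. By Lemma \ref{lem:sheets}, it is within $2\delta$ of one of the flat discs $(P_i\cap B(p,14))\times\{\Pi_{P_i}\}$. There are at most $q$ of these, and each is covered by $Ct^{-d}$ balls of radius $t$.
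\end{proof}

Let $L$ be a maximal $1$-separated subset of $Y$. It is finite, since $Y$ is bounded. Given weights $t_a\in[0,1]$ for $a\in L$, define on $U$ the functions
\[
\ell_a(w)=|w-a|+t_a,\qquad \ell(w)=\min_{a\in L}\ell_a(w),\qquad \psi_a(w)=\big(\delta-\ell_a(w)+\ell(w)\big)_+ .
\]
We have $\sum_a\psi_a\ge\delta$ and $\ell\le2+\delta$. Consequently,
\begin{equation}\label{eq:support}
\psi_a(w)>0\ \Longrightarrow\ |w-a|<3,
\end{equation}
and the values $\psi_a(w)$ depend only on the weights $t_b$ with $|w-b|<3$. Let $K$ be the simplicial complex formed by the nonempty subsets of the sets $\{a:\psi_a(w)>0\}$, $w\in U$. The barycentric coordinates $\psi_a/\sum_b\psi_b$ define a continuous map $\Phi\colon U\to K$.

The next lemma uses two ideas from manifold reconstruction: removing unwanted simplices by a choice of weights \cite{CDR}, and making such choices with the Lov\'asz local lemma \cite{BDG}.

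\begin{lemma}\label{lem:weights}
If $c_1$ is small enough, the weights can be chosen so that $\dim K\le d$.
\end{lemma}

\begin{proof}
Draw the weights independently and uniformly. For $a\in L$, let $\mathcal A_a$ be the event that $d+2$ of the functions $\psi_b$ are positive at some common point $w\in U$ with $|w-a|\le2$. If none of these events occurs, then $\dim K\le d$.

By Lemma \ref{lem:cover} with $t=1/8$, at most $Cq$ points of $L$ lie within distance $10$ of $a$. The event $\mathcal A_a$ depends only on the $t_b$ with $|b-a|\le5$. It is therefore mutually independent of all but $Cq$ of the other events.

Cover $U\cap\overline B(a,2)$ by $Cq\delta^{-d}$ balls of radius $3\delta$. If $\psi_{b_0},\dots,\psi_{b_{d+1}}$ are positive at a point of one of these balls, with center $w_0$, then $|\ell_{b_j}(w_0)-\ell_{b_0}(w_0)|\le7\delta$ for all $j$. For a given ball and given distinct points $b_j$, this has probability at most $(14\delta)^{d+1}$. Hence
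\[
\mathbb P(\mathcal A_a)\le Cq\delta^{-d}\,(Cq)^{d+2}\,(14\delta)^{d+1}\le Cq^{d+3}\delta .
\]
The local lemma \cite[Chapter 5]{AS} states that events of probability at most $\pi$, each mutually independent of all but $k$ others, can all be avoided if $e\pi(k+1)\le1$. Here this holds as soon as $Cq^{d+4}\delta=Cc_1\le1$.
\end{proof}

We fix such weights. Note that the condition $\dim K\le d$ involves only the data.

\subsection{The fundamental cycle}\label{sub:cycle}

\paragraph{The bundle.}
As in \cite{T2,SP}, we thicken the Grassmannian inside the space of matrices. Let $\mathcal W\subset\mathrm{Sym}_n$ be the set of matrices with $d$ eigenvalues above $1/2$ and $n-d$ eigenvalues below $1/2$. The eigenspaces of the first $d$ eigenvalues span a vector bundle $\mathcal E$ on $\mathcal W$, whose fiber at $\Pi_T$ is $T$. For every linear $d$-plane $T$, the set $\mathcal W$ contains the convex ball $\mathcal B_T=\{A:\|A-\Pi_T\|<1/2\}$. For $A\in\mathcal B_T$, the orthogonal projection $T\to\mathcal E_A$ is an isomorphism, because $\langle Av,v\rangle>|v|^2/2$ for $v\in T\setminus\{0\}$.

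Write the points of $L$ as $a=(y_a,\Pi_{T_a})$. Let $G\colon K\to\mathrm{Sym}_n$ be affine on simplices, with $G(a)=\Pi_{T_a}$. By \eqref{eq:support}, two vertices of a simplex satisfy $\|\Pi_{T_a}-\Pi_{T_b}\|<3/10$. Thus $G$ maps each simplex into $\mathcal B_{T_a}$, for each of its vertices $a$. We put $E=G^*\mathcal E$.

\paragraph{The cycle.}
For each $d$-simplex $\sigma$ of $K$, choose an orientation of $\sigma$, a vertex $a$ of $\sigma$, and an orientation of $T_a$. This orients $\mathcal E$ over $\mathcal B_{T_a}$. It thereby orients $E|_\sigma$, as well as every plane $P$ with $\Pi_P\in\mathcal B_{T_a}$. By \eqref{eq:support},
\begin{equation}\label{eq:preimage}
\Phi^{-1}(\operatorname{int}\sigma)\subset B(a,3),
\end{equation}
and $\operatorname{int}\sigma$ is open in $K$ because $\dim K\le d$.

Let $p=y_a$ and $P\in\PP_p$. If $P\times\{\Pi_P\}$ misses $B(a,3)$, put $\deg_\sigma(P)=0$. Otherwise $P$ is oriented. By Lemmas \ref{lem:matching} and \ref{lem:cover}, the disc $(P\cap\overline B(p,5))\times\{\Pi_P\}$ lies in $U$, and its boundary misses $B(a,3)$. We then let $\deg_\sigma(P)\in\Z$ be the degree, over $\operatorname{int}\sigma$, of the restriction of $\Phi$ to this disc. Finally, we define a simplicial chain with coefficients in $\mathcal O_E$:
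\[
z=\sum_\sigma z_\sigma\,\sigma,\qquad z_\sigma=\sum_{P\in\PP_{p}}\deg_\sigma(P).
\]
The triple $(K,E,z)$ has been built from $\nu$, $d$ and $Q$ alone.

\begin{theorem}\label{th:recovery}
Let $u\colon M\to\R^n$ satisfy Hypothesis A, and let $\nu$ be any finite measure such that $\dloc(\mu_u,\nu)\le\varepsilon_Q$, where $\varepsilon_Q$ is given by \eqref{eq:noise} and depends only on $d$ and $Q$. Then $z$ is a cycle and $(K,E,z)$ represents $M$. In particular, $\nu$ determines the Euler characteristic and the Stiefel--Whitney numbers of $M$.
\end{theorem}

\begin{proof}
Put $\varphi=\Phi\circ\check u\colon M\to K$. By \eqref{eq:support}, we have $\|G(\varphi(x))-\Pi_x\|<3/20$. The straight homotopy from $x\mapsto\Pi_x$ to $G\circ\varphi$ thus stays in $\mathcal W$, and gives an isomorphism $\varphi^*E\cong TM$. As $\dim K\le d$, the group $H_d(K;\mathcal O_E)$ is the group of simplicial $d$-cycles. It remains to show that each $d$-simplex $\sigma$ has coefficient $z_\sigma$ in $\varphi_*[M]$.

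This coefficient is the degree of $\varphi$ over $\operatorname{int}\sigma$, where $\varphi^{-1}(\operatorname{int}\sigma)$ is oriented through the isomorphism $\varphi^*E\cong TM$. On this set, the above homotopy stays in $\mathcal B_{T_a}$. So the orientation of $T_x$ is the one given by $\mathcal B_{T_a}$. By \eqref{eq:preimage}, the degree is the sum of the contributions of the sheets $s_i$ of Lemma \ref{lem:sheets} at $p=y_a$.

Pair the true model with $\PP_p$ by Lemma \ref{lem:matching}. Consider the pairs $(P_i,P)$ such that $P_i$ meets $B(p,4)$. A sheet or a plane that does not belong to one of these pairs has a lift that misses $B(a,3)$, and contributes $0$. For such a pair, consider on the disc $D=P_i\cap\overline B(p,6)$ the two maps
\[
F_0(y)=\check u(s_i(y)),\qquad F_1(y)=(\pi_P(y),\Pi_P).
\]
They parametrize discs that contain all the points of the lifted sheet, respectively of the lifted plane, lying in $B(a,3)$. Both maps are within $C\theta$ of $y\mapsto(y,\Pi_{P_i})$. The straight homotopy $F_t$ therefore stays within $\delta/4$ of $\check u(M)$, hence in $U$, and $F_t(\partial D)$ misses $B(a,3)$.

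If $\|\Pi_{P_i}-\Pi_{T_a}\|>1/4$, then $F_t(D)$ misses $B(a,3)$, and both contributions vanish. Otherwise, the directions of $P_i$ and $P$ and the planes $T_{s_i(y)}$ all lie in $\mathcal B_{T_a}$, within $C\theta$ of each other. The orthogonal projection from one such direction $T$ to another one $T'$ preserves orientations, since the segment $[\Pi_T,\Pi_{T'}]$ lies in $\mathcal B_T\cap\mathcal B_{T_a}$. Hence $s_i$ and $\pi_P|_D$ preserve orientations. The contribution of the sheet is then the degree of $\Phi\circ F_0$ over $\operatorname{int}\sigma$, and $\deg_\sigma(P)$ is that of $\Phi\circ F_1$. These are equal by homotopy invariance, and we conclude by summing over the pairs.
\end{proof}

\subsection{Random samples}

We return to the original scale. The next result allows both adversarial displacements and outliers.

\begin{corollary}\label{cor:sample}
Let $u$ satisfy Hypothesis A, with known volume $V=\vol(M)$, and let $\alpha\in(0,1)$. Draw $x_1,\dots,x_m$ independently and uniformly on $M$, where
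\[
m\ \ge\ Q^{C}\,V\log(2+V/\alpha).
\]
Move each $u(x_j)$ arbitrarily by at most $Q^{-C}$, and add arbitrary points, at most $Q^{-C}m/V$ of them in each unit ball. With probability at least $1-\alpha$, the construction above, applied to the measure $\nu$ that gives mass $V/m$ to each resulting point, returns $\cn(M)$.
\end{corollary}

\begin{proof}
Let $h=c\,\varepsilon_Q/Q$. Since $Q\ge2$, we have $Q^{-C}\le h$ when $C$ is large. The Voronoi cells of a maximal $h$-separated subset of $M$ give a partition into at most $CVh^{-d}$ sets $R$, of diameter at most $2h$ and volume at least $ch^d$. By Chernoff's bound, outside an event of probability $CVh^{-d}\exp(-ch^{d+2}m/V)\le\alpha$, every cell satisfies
\[
\big|\tfrac Vm\,\#\{j:x_j\in R\}-\vol(R)\big|\le h\vol(R).
\]
Let $\phi$ be $1$-Lipschitz and vanish outside $B(y,1)$. Compare the values of $\phi$ coming from a cell $R$ with one of them. The error due to $R$ is then at most $Ch\vol(R)$. It is zero unless $u(R)\subset B(y,2)$, so the cells contribute at most $ChQ\le\varepsilon_Q/2$ in total. The added points contribute at most $Q^{-C}\le\varepsilon_Q/2$. Thus Theorem \ref{th:recovery} applies.
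\end{proof}

\begin{remark}
The order $V\log V$ cannot be improved, by the coupon collector argument used for homology in \cite{BRSW}. Suppose that two immersed manifolds have different values of $\cn$. Dilate them so that they have the same volume $V_0\ge2$ and curvature at most $1$. Place $k$ copies far apart, and choose the type of each by a fair coin. Hypothesis A holds with $Q=V_0$, and $V=kV_0$. If $m\le\frac12k\log k$, then with probability tending to $1$ some copy contains no sample point. Changing its type changes $\cn$, so every estimator fails with probability at least $1/2-o(1)$.
\end{remark}

\section{Immersions with the same image}\label{sec:same}

We now show that no other invariant is visible. In this section $n\ge2d$, and all immersions are smooth.

\subsection{Scissors congruence of immersions}

\begin{definition}
Let $u\colon M\to\R^n$ and $v\colon N\to\R^n$ be immersions of compact $d$-manifolds, possibly empty or with boundary. They are \emph{congruent} if there are a compact set $\Gamma\supset u(\partial M)\cup v(\partial N)$ with $\HH^{d-1}(\Gamma)<\infty$, and a diffeomorphism
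\[
h\colon M^\circ=M\setminus u^{-1}(\Gamma)\longrightarrow N^\circ=N\setminus v^{-1}(\Gamma)\qquad\text{such that}\quad v\circ h=u .
\]
\end{definition}

The set $\Gamma$ can always be enlarged, so congruence is an equivalence relation. The classes form a commutative monoid under disjoint union. Let $\mathcal G$ be its Grothendieck group, and $\cl u\in\mathcal G$ the class of $u$. Cutting the source of $u$ along a closed hypersurface does not change $\cl u$.

\begin{lemma}\label{lem:cancel}
If $\cl u=\cl v$, then $u$ and $v$ are congruent.
\end{lemma}

\begin{proof}
There are an immersion $w\colon X\to\R^n$ and a congruence $h\colon M^\circ\sqcup X^\circ\to N^\circ\sqcup X^\circ$ from $u\sqcup w$ to $v\sqcup w$. Starting from $x\in M^\circ$, apply $h$ repeatedly as long as the result lies in $X^\circ$. The points obtained are distinct, because $h$ is injective and $x\notin X^\circ$. They belong to the finite set $w^{-1}(u(x))$. Hence we reach $N^\circ$ after a finite number of steps, and this number is locally constant in $x$. We get a local diffeomorphism $M^\circ\to N^\circ$ that commutes with the immersions. Its inverse is obtained in the same way from $h^{-1}$.
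\end{proof}

A \emph{replacement} is a pair $(a,b)$ of immersions of the closed disc $D^d$ that agree near its boundary. Let $\mathcal R\subset\mathcal G$ be the subgroup generated by the differences $\cl a-\cl b$ of replacements. Since $(b,a)$ is also a replacement, each element of $\mathcal R$ is a sum of such differences.

\begin{lemma}\label{lem:independent}
Any two immersions $u,u'$ of a closed manifold $M$ satisfy $\cl u-\cl{u'}\in\mathcal R$.
\end{lemma}

\begin{proof}
Choose closed discs $D_i'\subset\operatorname{int}D_i\subset M$, $1\le i\le k$, such that the $D_i'$ cover $M$, and put $F_i=D_1'\cup\dots\cup D_i'$. Starting from $u_0=u$, we build immersions $u_i$ that agree with $u'$ near $F_i$, and with $u_{i-1}$ near $M\setminus\operatorname{int}D_i$. These two closed sets meet inside $F_{i-1}$, near which $u_{i-1}=u'$. The two prescriptions are therefore compatible, and $u_i$ exists by Lemma \ref{lem:whitney}. We have $\cl{u_i}-\cl{u_{i-1}}=\cl{u_i|_{D_i}}-\cl{u_{i-1}|_{D_i}}\in\mathcal R$, and $u_k=u'$.
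\end{proof}

We can thus define $\{M\}\in\mathcal G/\mathcal R$ as the class of any immersion of $M$, with $\{\emptyset\}=0$. It is additive under disjoint unions. The next lemma removes the quotient by $\mathcal R$, by storing all the replacements inside one disc.

\begin{lemma}\label{lem:absorb}
If two closed manifolds satisfy $\{M\}=\{N\}$, then they admit congruent immersions.
\end{lemma}

\begin{proof}
Embed a closed disc $D$ in both $M$ and $N$. By Lemma \ref{lem:whitney}, there are immersions $u$ of $M$ and $v$ of $N$ that agree on $D$. By assumption,
\[
\cl u-\cl v=\sum_{i=1}^k\big(\cl{a_i}-\cl{b_i}\big)
\]
for some replacements $(a_i,b_i)$. Identify their sources with disjoint discs $D_i\subset\operatorname{int}D$. Lemma \ref{lem:whitney} gives an immersion $b$ of $D$ that agrees with $u$ near $\partial D$, and with $b_i$ on each $D_i$. Let $a$ be the immersion of $D$ equal to $a_i$ on each $D_i$, and to $b$ elsewhere. Then $\cl a-\cl b=\cl u-\cl v$.

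Let $u'$ be equal to $b$ on $D$ and to $u$ on $M\setminus D$. Let $v'$ be equal to $a$ on $D$ and to $v$ on $N\setminus D$. These are smooth immersions, and $\cl{u'}-\cl{v'}=\cl u-\cl v+\cl b-\cl a=0$. We conclude by Lemma \ref{lem:cancel}.
\end{proof}

\subsection{Effect of surgeries}

Step 1 of the following proof shows that $\{M\}$ is an SKK invariant. Steps 2 and 3 are the classical computation of the SKK groups \cite{KKNO}, which we include for completeness.

\begin{lemma}\label{lem:skk}
If $\cn(M)=\cn(N)$, then $\{M\}=\{N\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Exchanging pieces.} Let $A,A',B,B'$ be compact $d$-manifolds whose boundaries are identified with the same manifold $\Sigma$. Fix an immersion of $\Sigma\times[-1,1]$. By Lemma \ref{lem:whitney}, we can immerse $A$ and $A'$ so that a collar of their boundary follows the negative side of this immersion, and $B$ and $B'$ so that a collar follows the positive side. The four gluings along $\Sigma$ are then smoothly immersed, and
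\begin{equation}\label{eq:swap}
\{A\cup B\}+\{A'\cup B'\}=\{A\cup B'\}+\{A'\cup B\}.
\end{equation}

\step{Step 2: One handle.} Put $s=\{S^d\}$ and $\omega_k=\{S^k\times S^{d-k}\}$, so that $\omega_0=\omega_d=2s$. A handle of index $k$, with $1\le k\le d$, turns a manifold $X=A\cup B$ into $X'=A\cup B'$, where $B=S^{k-1}\times D^{d-k+1}$ and $B'=D^k\times S^{d-k}$. Equation \eqref{eq:swap} with $A'=B$ reads
\[
\{X\}+s=\{X'\}+\omega_{k-1}.
\]
The case $X=S^d$, $X'=S^k\times S^{d-k}$ gives $\omega_k+\omega_{k-1}=2s$. By induction, $\omega_k=(1+(-1)^k)s$. Hence
\begin{equation}\label{eq:handle}
\{X'\}-\{X\}=(-1)^ks .
\end{equation}
This also holds for a handle of index $0$, which adds a sphere. A handle of index $d+1$ removes a sphere. Equation \eqref{eq:handle} is then clear if $d$ is even, and it holds if $d$ is odd because $2s=\omega_d=0$.

\step{Step 3: Conclusion.} By Thom's theorem, there is a cobordism $W$ from $M$ to $N$. Summing \eqref{eq:handle} over a handle decomposition of $W$, we obtain
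\[
\{N\}-\{M\}=\big(\chi(W)-\chi(M)\big)s .
\]
If $d$ is even, then $2\chi(W)=\chi(\partial W)=2\chi(M)$, and we are done. If $d$ is odd, the same formula, applied to $\mathbb{RP}^{d+1}$ seen as a cobordism from $\emptyset$ to $\emptyset$, shows that $s=0$.
\end{proof}

\subsection{A classification theorem}

Congruent immersions may have overlapping sheets. We separate the sheets without destroying the congruence.

\begin{lemma}\label{lem:perturb}
If closed manifolds $M$ and $N$ admit congruent immersions, then they admit almost injective immersions with the same image, whose sets of self-tangencies have finite $\HH^{d-1}$-measure.
\end{lemma}

\begin{proof}
Let $h\colon M^\circ\to N^\circ$ be a congruence from $u$ to $v$. The complements of $M^\circ$ and $N^\circ$ have finite $\HH^{d-1}$-measure, since $u$ and $v$ are locally bi-Lipschitz. Choose nonnegative functions $\zeta_k\in C_c^\infty(M^\circ)$, $k\ge1$, such that every neighborhood of every $x\in M^\circ$ contains the support of some $\zeta_k$ with $\zeta_k(x)>0$. Scale them so that $\zeta_k$ and $\zeta_k\circ h^{-1}$, extended by zero, have $C^k$-norm at most $2^{-k}\epsilon$ on $M$ and $N$. Let $\xi_k$ be independent uniform points of the unit ball of $\R^n$, and put
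\[
\tilde u=u+\sum_k\zeta_k\,\xi_k,\qquad \tilde v=v+\sum_k(\zeta_k\circ h^{-1})\,\xi_k .
\]
For small $\epsilon$, these are smooth immersions, and $\tilde v\circ h=\tilde u$. As $M^\circ$ and $N^\circ$ are dense, they have the same image.

Fix $k$, and condition on the $\xi_j$ with $j\ne k$. On the open set $\{\zeta_k>0\}\times(M\setminus\operatorname{supp}\zeta_k)$, we have
\[
\tilde u(x)-\tilde u(x')=\zeta_k(x)\big(\xi_k-F(x,x')\big),
\]
where $F$ is smooth and does not depend on $\xi_k$. By Sard's theorem, $\xi_k$ is almost surely a regular value of $F$. The solutions of $\tilde u(x)=\tilde u(x')$ in this open set then satisfy $T_x+T_{x'}=\R^n$, so that $T_x\neq T_{x'}$. They are isolated, because $n\ge2d$.

These open sets cover all the pairs $x\ne x'$ with $x\in M^\circ$. Almost surely, $M^\circ$ thus contains no self-tangency of $\tilde u$, and only countably many multiple points. The same argument applies to $\tilde v$ on $N^\circ$.
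\end{proof}

\begin{theorem}\label{th:classification}
Let $M$ and $N$ be closed $d$-manifolds, and $n\ge2d$. The following are equivalent.
\begin{enumerate}
\item There are almost injective immersions $u\colon M\to\R^n$ and $v\colon N\to\R^n$ with $u(M)=v(N)$.
\item There are immersions $u\colon M\to\R^n$ and $v\colon N\to\R^n$ with $\mu_u=\mu_v$.
\item $M$ and $N$ have the same Euler characteristic and the same Stiefel--Whitney numbers.
\end{enumerate}
When they hold, the immersions of Point 1 can be chosen so that $S_u$ and $S_v$ have finite $\HH^{d-1}$-measure. The implications $1\Rightarrow2\Rightarrow3$ hold for $C^2$ immersions and every $n>d$.
\end{theorem}

\begin{proof}
Point 1 implies Point 2 by the area formula. Assume Point 2. After a common dilation, $u$ and $v$ satisfy Hypothesis A with the same $Q$. By Theorem \ref{th:recovery} with $\nu=\mu_u=\mu_v$, a single triple represents both $M$ and $N$, which gives Point 3. Finally, Point 3 implies Point 1, with the additional property, by Lemmas \ref{lem:skk}, \ref{lem:absorb} and \ref{lem:perturb}.
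\end{proof}

\section{Topological inference from the image}\label{sec:image}

\subsection{When the image determines the manifold}

The immersions of Theorem \ref{th:classification} exchange sheets along hypersurfaces. The next result shows that no smaller set of self-tangencies can cause an ambiguity. For $d=1$, Hypothesis C is the hypothesis of \cite{T}. For $d\ge2$ it is strictly weaker.

\begin{proposition}\label{prop:rigidity}
Let $u\colon M\to\R^n$ be a $C^1$ immersion of a closed manifold that satisfies Hypothesis C. Then $u$ is almost injective. If $v\colon N\to\R^n$ is an almost injective $C^1$ immersion of a closed $d$-manifold with $v(N)=u(M)$, then $v=u\circ h$ for some $C^1$ diffeomorphism $h\colon N\to M$.
\end{proposition}

\begin{proof}
Two $d$-dimensional $C^1$ submanifolds have the same tangent space at $\HH^d$-almost every point of their intersection. Indeed, near a point where the tangent spaces differ, the intersection lies in a hypersurface of one of them. Since $S_u$ is negligible, it follows that $u$ is almost injective. It also follows that $\check u_*\vol=\check v_*\vol$. Taking supports, we get $\check u(M)=\check v(N)$.

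Let $\Gamma=u(S_u)$, $M^\circ=M\setminus u^{-1}(\Gamma)$ and $N^\circ=N\setminus v^{-1}(\Gamma)$. These sets are open, and their complements are $\HH^{d-1}$-negligible. The map $\check u$ is injective and proper from $M^\circ$ onto $\check v(N^\circ)$. Hence $h=\check u^{-1}\circ\check v\colon N^\circ\to M^\circ$ is continuous and surjective. As $u\circ h=v$, it is a $C^1$ local isometry.

Work in a coordinate ball of $N$, and take two nearby points $x,y\in N^\circ$. The rays that start from $x$ or $y$ and meet the complement of $N^\circ$ form a Lebesgue-negligible set. For almost every $w$ close to the midpoint of $[x,y]$, the broken line from $x$ to $w$ to $y$ therefore stays in $N^\circ$. This shows that $h$ is Lipschitz on the trace of $N^\circ$ on a small ball around any point of $N$. So it extends continuously to $N$.

The extension satisfies $u\circ h=v$, hence is a local $C^1$ diffeomorphism. It is surjective, because its image is compact and dense. It is injective, for otherwise an open subset of $M$ would be covered twice, and $v$ would not be almost injective.
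\end{proof}

\subsection{Consistent estimation}

We now suppose that only the image is observed, so that the volume and the sampling density are unknown. Let $u$ have curvature at most $1$ and satisfy Hypothesis B. Let $X_k\subset\R^n$ be compact sets at Hausdorff distance at most $e_k$ from $u(M)$, where $e_k>0$ is known and tends to $0$. We write $X^s$ for the closed $s$-neighborhood of a set $X$.

Let $\nu_k$ be the Lebesgue measure on $X_k^{\sqrt{e_k}}$, divided by the volume of an $(n-d)$-ball of radius $\sqrt{e_k}$. Among the immersions of closed $d$-manifolds with curvature at most $1$, choose $v_k\colon\widehat M_k\to\R^n$ that minimizes $\dloc(\mu_{v_k},\nu_k)$ up to $1/k$. Searching in a fixed countable $\dloc$-dense family makes this choice measurable.

\begin{theorem}\label{th:consistency}
For all large $k$, we have $\cn(\widehat M_k)=\cn(M)$. If $u$ also satisfies Hypothesis C, then $\widehat M_k$ is diffeomorphic to $M$ for all large $k$.
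\end{theorem}

\begin{proof}
\emph{Step 1: Convergence of the measures.} Put $\mathcal M=u(M)$ and $s_k=\sqrt{e_k}$, so that $\mathcal M^{s_k-e_k}\subset X_k^{s_k}\subset\mathcal M^{s_k+e_k}$. The Minkowski content of a compact Lipschitz image of a subset of $\R^d$ equals its $\HH^d$-measure \cite[3.2.39]{Federer}. Hence the mass of $\nu_k$ tends to $\HH^d(\mathcal M)$. If $F$ is closed and $\lambda>0$, then $X_k^{s_k}\cap F\subset(\mathcal M\cap F^\lambda)^{s_k+e_k}$ for large $k$. Thus $\limsup\nu_k(F)\le\HH^d(\mathcal M\cap F^\lambda)$. Letting $\lambda\to0$, we see that $\nu_k$ converges weakly to $\HH^d|_{\mathcal M}=\mu_u$. The supports are uniformly bounded, so $\dloc(\nu_k,\mu_u)\to0$. Since $u$ is a competitor, $\dloc(\mu_{v_k},\mu_u)\to0$ as well.

\step{Step 2: Characteristic numbers.} By Lemma \ref{lem:graph}, the integral of $(1-|\cdot-y|)_+$ against $\mu_{v_k}$ is at least $c$ whenever $y\in v_k(\widehat M_k)$. For large $k$, the image of $v_k$ therefore lies in $\mathcal M^1$. Covering $\mathcal M^1$ by finitely many balls of radius $1/2$, we deduce that the volumes of the $\widehat M_k$ are bounded. So $u$ and all the $v_k$ satisfy Hypothesis A with a common $Q$. Theorem \ref{th:recovery}, applied to $\nu=\mu_u$, gives $\cn(\widehat M_k)=\cn(M)$ for large $k$.

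\step{Step 3: Diffeomorphism type.} We use Breuning's compactness theorem \cite[Theorem 1.1]{Breuning}. It states that a sequence of immersions of closed connected $d$-manifolds, with bounded curvature and volume and with images meeting a fixed compact set, has a subsequence that converges in $C^1$ to an immersion, after reparametrization by diffeomorphisms. Each component of $\widehat M_k$ has volume at least $c$, so the number of components is bounded. Any subsequence of $(v_k)$ thus has a further subsequence along which $\widehat M_k$ is diffeomorphic to a fixed manifold $N$, and $v_k$ converges in $C^1$ to an immersion $v$ of $N$. By Step 1, $\mu_v=\mu_u$, so $v$ is almost injective with image $\mathcal M$. By Proposition \ref{prop:rigidity}, $N$ is $C^1$-diffeomorphic to $M$, hence diffeomorphic to it.
\end{proof}

Let $\mathcal I$ be any diffeomorphism invariant of closed $d$-manifolds. Say that $\mathcal I$ is \emph{learnable} in $\R^n$ if there is an estimator with the following property: for every almost injective immersion $u\colon M\to\R^n$ of curvature at most $1$, given $m$ independent uniform points of $u(M)$, it returns $\mathcal I(M)$ with probability tending to $1$ as $m\to\infty$.

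\begin{corollary}\label{cor:learnable}
Let $n\ge2d$. An invariant is learnable in $\R^n$ if and only if it is a function of the Euler characteristic and the Stiefel--Whitney numbers. The same holds for invariants of connected manifolds.
\end{corollary}

\begin{proof}
Put $e_m=m^{-1/(2d)}$. The manifold is covered by $O(m^{1/2})$ geodesic balls of radius $e_m/2$, each of probability at least a constant times $m^{-1/2}$. Almost surely, the sample is therefore within Hausdorff distance $e_m$ of $u(M)$ for all large $m$. Theorem \ref{th:consistency} shows that every function of $\cn$ is learnable.

Conversely, suppose that $\cn(M)=\cn(N)$ and $\mathcal I(M)\ne\mathcal I(N)$. Take the two immersions of Theorem \ref{th:classification}, Point 1, and dilate them until their curvature is at most $1$. They give samples with the same distribution, so no estimator succeeds on both.
\end{proof}

The first half of this proof works in every codimension, and for any sampling density that is bounded below. As an example, the mod $2$ Betti numbers of a connected surface are functions of $\chi$, hence are learnable. Its orientability is not, since the torus and the Klein bottle have the same $\cn$. For $d\ge3$, the manifolds $(S^1)^d$ and $S^1\times S^{d-1}$ both bound and have zero Euler characteristic, yet their Betti numbers $b_k$ differ for all $0<k<d$.

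\section{Conclusion}

Without transversality, a sample of an immersed manifold determines its Euler characteristic and its cobordism class, stably and in every codimension. For $n\ge2d$ it determines nothing else, unless one restricts the self-tangencies. Requiring them to be $\HH^{d-1}$-negligible restores the whole diffeomorphism type.

Two questions remain. First, our converse uses $n\ge2d$. The proof of Theorem \ref{th:recovery} recovers, in every codimension, the twisted homology class of the Gauss map in the Grassmannian. We do not know whether, for $n<2d$, this class is the only obstruction to deforming two immersions by regular homotopies until they have the same measure. Second, we have not optimized the exponent of $Q$ in \eqref{eq:noise}, and we make no claim about running time. It would be useful to find the optimal exponent, and a practical way to compute the triple $(K,E,z)$.

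\end{document}
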